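\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bsi}{\boldsymbol{\sigma}}
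\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf A penalization proof of the finite-dimensional approximation of partial differential equations on Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Talbi \cite{Talbi} proved that viscosity solutions of consistent $N$-particle equations converge to the viscosity solution of a fully nonlinear PDE on Wasserstein space, when the latter satisfies a comparison principle. His argument combines optimal stopping under nonlinear expectation with a precompactness theorem for random empirical measures on the path space. We give a proof which needs neither. The contact points are ordinary maximum points of a penalized function on a compact subset of a Euclidean space. The penalty is smooth, and it is a supermartingale up to a small drift, so that its derivatives never enter the equation. No assumption is added to the original statement.
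\end{abstract}

\noindent{\bf MSC2020.} 35D40, 35R15, 49L25, 60H30.

\vspace{3mm}
\noindent{\bf Keywords.} Viscosity solutions, Wasserstein space, relaxed semi-limits, penalization.

\section{Introduction}

The convergence of large controlled particle systems to their mean field limit can be studied through the controlled dynamics, as in Lacker \cite{Lacker}, or through the dynamic programming equations. The second route was taken by Gangbo, Mayorga \& \'Swi\k{e}ch \cite{GMS} in the absence of idiosyncratic noise, and by Daudin, Jackson \& Seeger \cite{DJS} for semilinear equations on the torus. Rates of convergence on the torus can be found in Bayraktar, Ekren \& Zhang \cite{BEZ}.

The works closest to this note are Talbi, Touzi \& Zhang \cite{TTZ}, on mean field optimal stopping, and Talbi \cite{Talbi}, whose main theorem we prove again. That theorem concerns a general fully nonlinear equation, understood in the viscosity sense of Wu \& Zhang \cite{WZ}. Following Barles \& Perthame \cite{BP} and Barles \& Souganidis \cite{BS}, it is deduced from the fact that relaxed semi-limits of finite-dimensional semisolutions are semisolutions on Wasserstein space.

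The difficulty is that a test function in the sense of \cite{WZ} touches the solution only on a thin set $\cN_\delta(t,\mu)$, made of the laws that a semimartingale with bounded characteristics can reach from $\mu$. Approximate contact points must therefore be chosen so as to accumulate on this set. In \cite{Talbi} they come from an optimal stopping problem under nonlinear expectation, solved by the theorem of Ekren, Touzi \& Zhang \cite{ETZ}. A tightness result for the laws of the empirical measures of the trajectories shows, by contradiction, that stopping occurs before the exit from a neighborhood. The nonlinear Snell envelope then provides a contact point.

We return instead to the classical argument, in which one maximizes a function over a compact set. The finite-dimensional test functions of \cite{Talbi} are only required to be tangent in expectation. Consequently, if $\phi-v-\Pi$ has a local maximum and $\Pi$ is a supermartingale along all admissible dynamics, then $\phi$ \emph{itself} is a test function for $v$, however large the derivatives of $\Pi$ may be. It remains to find such a $\Pi$, up to a small drift, which confines the maximum points to $\cN_\delta(t,\mu)$ in the limit. This set is cut out by linear inequalities, and we simply penalize their violation. Besides standard analysis and It\^o calculus, the only result we quote is the weak compactness of the laws of a single semimartingale with bounded characteristics, on which the definition of \cite{WZ} is founded.

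Several ingredients have a history. The description of reachable laws by linear inequalities is a simple instance of the duality of Mikami \& Thieullen \cite{MT} and Tan \& Touzi \cite{TT}. The use of smooth supersolutions in such dualities goes back to Fleming \& Vermes \cite{FV}, and we obtain them by mollification as in Krylov \cite{Krylov}. Lyapunov functions are a familiar source of compactness in viscosity theory, see Feng \& Kurtz \cite{FK}. The reduction to affine test functions is the semi-jet argument of \cite{WZ,Talbi}. We prove what we need of each of these. Our contribution is their combination into a penalty which replaces both the optimal stopping and the tightness arguments. The path-dependent extension, a separate result in \cite[Section 5]{Talbi}, is not considered here.

Sections \ref{sec:eq} and \ref{sec:approx} recall the setting and state the convergence theorem. Section \ref{sec:proof} contains its proof, and Section \ref{sec:pen} the construction of the penalty.

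\medskip
\noindent{\bf Notations.} $\cP_2(\R^d)$ is the space of probability measures with finite second moment, with the Wasserstein distance $\cW_2$, and $\la\mu,f\ra:=\int f\,d\mu$. Vectors and matrices carry the Euclidean norm $|\cdot|$, and $A:B:={\rm tr}(AB^\top)$. For $\bx=(x_1,\dots,x_N)\in\R^{d\times N}$ we set $\mu^N(\bx):=\frac1N\sum_i\delta_{x_i}$ and $\|\bx\|_p^p:=\frac1N\sum_i|x_i|^p$, so that $\cW_2(\mu^N(\bx),\mu^N(\by))\le\|\bx-\by\|_2$. We write
\[
(t^N,\bx^N)\to(t,\mu)\quad\mbox{when}\quad t^N\to t\ \mbox{ and }\ \cW_2(\mu^N(\bx^N),\mu)\to0,
\]
where $N\to\infty$ along an infinite set of integers. Subsequences are not relabeled. LSC and USC stand for lower and upper semicontinuous. The constants $T,L>0$ are fixed throughout.

\section{The equation on Wasserstein space}\label{sec:eq}

\subsection{Derivatives and the equation}

Set $\bQ_t:=[t,T)\times\cP_2(\R^d)$ and $\ol\bQ_t:=[t,T]\times\cP_2(\R^d)$. A bounded function $\f:\ol\bQ_t\to\R$ belongs to $C^{1,2}_b(\ol\bQ_t)$ if $\pa_t\f$, $\delta_m\f$, $\pa_x\delta_m\f$ and $\pa^2_{xx}\delta_m\f$ exist and are bounded and continuous. Here $\delta_m\f$ is the linear derivative:
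\[
\f(s,\nu)-\f(s,\mu)=\int_0^1\big\la\nu-\mu,\ \delta_m\f(s,\lambda\nu+(1-\lambda)\mu,\cdot)\big\ra\,d\lambda .
\]
Let $g:\cP_2(\R^d)\to\R$, and let $F(t,\mu,y,Z,\Gamma)$ be a real function of $(t,\mu,y)\in\ol\bQ_0\times\R$ and of Borel maps $Z,\Gamma$ on $\R^d$ with quadratic growth, valued in vectors and in symmetric matrices respectively. The equation of interest is
\begin{equation}\label{pde}
-\pa_tu-F\big(t,\mu,u,\pa_x\delta_mu(t,\mu,\cdot),\pa^2_{xx}\delta_mu(t,\mu,\cdot)\big)=0\ \mbox{ on }\bQ_0,\qquad u(T,\cdot)=g.
\end{equation}

\subsection{Reachable laws}

We call \emph{admissible} any $\R^d$-valued It\^o process
\[
Y_h=Y_0+\int_0^hb_s\,ds+\int_0^h\sigma_s\,dW_s,\quad h\ge0,\qquad |b|\le L,\quad|\sigma|\le L,
\]
defined on some filtered probability space. Such a process satisfies
\begin{equation}\label{incr}
\E\big[|Y_h-Y_{h'}|^2\big]^{1/2}\le L\big(|h-h'|+|h-h'|^{1/2}\big).
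\end{equation}
For $\mu\in\cP_2(\R^d)$, let $\cR_h(\mu)$ be the set of the laws of $Y_h$, where $Y$ is admissible and $Y_0\sim\mu$. The viscosity neighborhood of \cite{WZ,Talbi} is then, after a shift of time,
\[
\cN_\delta(t,\mu):=\big\{(s,\nu):\ s\in[t,t+\delta],\ \nu\in\cR_{s-t}(\mu)\big\},\qquad 0<\delta\le T-t.
\]
The laws on $C([0,T],\R^d)$ of the admissible processes with $Y_0\sim\mu$ form a weakly compact set, see Zheng \cite[Theorem 3]{Zheng} and \cite[Lemma 4.1]{WZ}. This set is also convex, as one may choose between two processes by tossing a coin at time $0$. Hence
\begin{equation}\label{compact}
\cR_h(\mu)\mbox{ is convex and weakly compact for all }h\in[0,T].
\end{equation}

\subsection{Viscosity solutions}

For $u:\ol\bQ_0\to\R$ and $(t,\mu)\in\bQ_0$, we denote by $\ol\cA u(t,\mu)$ (resp.\ $\ul\cA u(t,\mu)$) the set of $\f\in C^{1,2}_b(\ol\bQ_t)$ such that, for some $\delta$, the maximum (resp.\ minimum) of $\f-u$ over $\cN_\delta(t,\mu)$ is attained at $(t,\mu)$.

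\begin{defn}
The function $u$ is a viscosity supersolution (resp.\ subsolution) of \eqref{pde} if
\[
-\pa_t\f(t,\mu)-F\big(t,\mu,u(t,\mu),\pa_x\delta_m\f(t,\mu,\cdot),\pa^2_{xx}\delta_m\f(t,\mu,\cdot)\big)\ge0\quad(\mbox{resp.}\le0)
\]
whenever $(t,\mu)\in\bQ_0$ and $\f\in\ol\cA u(t,\mu)$ (resp.\ $\ul\cA u(t,\mu)$). It is a viscosity solution if it is both.
\end{defn}

On the viscosity neighborhood, test functions are affine to first order in time.

\begin{lem}\label{lem:affine}
Let $(t,\mu)\in\bQ_0$, $\f\in C^{1,2}_b(\ol\bQ_t)$, $a:=\pa_t\f(t,\mu)$ and $f:=\delta_m\f(t,\mu,\cdot)$. Then, as $h\downarrow0$ and uniformly in $\nu\in\cR_h(\mu)$,
\[
\f(t+h,\nu)-\f(t,\mu)=ah+\la\nu-\mu,f\ra+o(h).
\]
\end{lem}

\begin{proof}
Let $h_n\downarrow0$, and let $\nu_n$ be the law of $Y^n_{h_n}$, with $Y^n$ admissible and $Y^n_0\sim\mu$. By \eqref{incr}, $\nu_n\to\mu$ in $\cW_2$, so that $\f(t+h_n,\nu_n)-\f(t,\nu_n)=ah_n+o(h_n)$. By the mean value theorem, there is $m_n$ on the segment $[\mu,\nu_n]$ such that
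\[
\f(t,\nu_n)-\f(t,\mu)=\la\nu_n-\mu,f+f_n\ra,\qquad f_n:=\delta_m\f(t,m_n,\cdot)-f .
\]
Since $m_n\to\mu$, the functions $G_n:=|\pa_xf_n|+|\pa^2_{xx}f_n|$ are uniformly bounded and tend to $0$ locally uniformly. The formula of It\^o and the inequality of Markov give, with $C$ independent of $n$ and $R$,
\[
|\la\nu_n-\mu,f_n\ra|\le C\int_0^{h_n}\E[G_n(Y^n_s)]\,ds\le Ch_n\Big(\sup_{|x|\le R}G_n(x)+\frac{C}{R^2}\Big).
\]
As $R$ is arbitrary, the left-hand side is $o(h_n)$.
\end{proof}

\begin{assum}[Comparison principle]\label{ass:comp}
If $u$ is a continuous viscosity subsolution and $v$ a continuous viscosity supersolution of \eqref{pde}, then $u(T,\cdot)\le v(T,\cdot)$ implies $u\le v$.
\end{assum}

\section{Finite-dimensional approximation}\label{sec:approx}

\subsection{The approximating equation}

Set $\Lambda^N_t:=[t,T)\times\R^{d\times N}$ and $\ol\Lambda^N_t:=[t,T]\times\R^{d\times N}$. We consider
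\begin{equation}\label{Npde}
-\pa_tu-F^N\big(t,\bx,u,\pa_\bx u,\pa^2_{\bx\bx}u\big)=0\ \mbox{ on }\Lambda^N_0,\qquad u(T,\bx)=g(\mu^N(\bx)),
\end{equation}
where $\pa_\bx u:=(\pa_{x_i}u)_{i\le N}$ and $\pa^2_{\bx\bx}u:={\rm Diag}(\pa^2_{x_ix_i}u)_{i\le N}$. Our only standing hypothesis on $F$ and $F^N$ is the consistency condition of \cite{Talbi}: for all $f\in C^2_b(\R^d)$,
\begin{equation}\label{consistency}
F^N\Big(t^N,\bx^N,y^N,\tfrac1N\big(\pa_xf(x^N_i)\big)_{i\le N},\tfrac1N{\rm Diag}\big(\pa^2_{xx}f(x^N_i)\big)_{i\le N}\Big)\longrightarrow F\big(t,\mu,y,\pa_xf,\pa^2_{xx}f\big)
\end{equation}
whenever $(t^N,\bx^N)\to(t,\mu)$ and $y^N\to y$.

\subsection{Viscosity solutions}

Let $\bX=(X^1,\dots,X^N)$ be the canonical process on $C([0,T],\R^d)^N$, and $\cT^N_{t,T}$ the set of its stopping times with values in $[t,T]$. Let $\cP^N_L(t,\bx)$ be the set of laws under which $\bX_t=\bx$ and
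\[
dX^i_s=b^i_s\,ds+\sigma^i_s\,dW^i_s,\qquad|b^i|\le L,\quad|\sigma^i|\le L,\qquad i\le N,
\]
where $(W^1,\dots,W^N)$ is a $d\times N$-dimensional Brownian motion and the coefficients are progressively measurable. The corresponding generators are
\[
\cL^{\bb,\bsi}\phi:=\pa_t\phi+\sum_{i=1}^N\Big(b_i\cdot\pa_{x_i}\phi+\frac12\sigma_i\sigma_i^\top:\pa^2_{x_ix_i}\phi\Big),\qquad|b_i|\le L,\quad|\sigma_i|\le L .
\]
An inequality involving $\cL$ without superscript is meant for all such $(\bb,\bsi)$. We use this convention for $N=1$ as well.

As in Ekren, Keller, Touzi \& Zhang \cite{EKTZ}, tangency is defined in expectation. For $(t,\bx)\in\Lambda^N_0$, the set $\ol\cA^Nu(t,\bx)$ consists of the $\phi\in C^{1,2}_b(\ol\Lambda^N_t)$ for which there is $H\in\cT^N_{t,T}$, $H>t$, with
\begin{equation}\label{tangent}
(\phi-u)(t,\bx)=\max_{\theta\in\cT^N_{t,T}}\ \sup_{\Pb\in\cP^N_L(t,\bx)}\E^\Pb\big[(\phi-u)(\theta\wedge H,\bX_{\theta\wedge H})\big].
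\end{equation}
The set $\ul\cA^Nu(t,\bx)$ is defined with $\min$ and $\inf$ in place of $\max$ and $\sup$.

\begin{defn}\label{def:Nvisc}
A function $u:\ol\Lambda^N_0\to\R$ is a viscosity supersolution (resp.\ subsolution) of \eqref{Npde} if
\[
-\pa_t\phi(t,\bx)-F^N\big(t,\bx,\phi(t,\bx),\pa_\bx\phi(t,\bx),\pa^2_{\bx\bx}\phi(t,\bx)\big)\ge0\quad(\mbox{resp.}\le0)
\]
whenever $(t,\bx)\in\Lambda^N_0$, $\phi\in\ol\cA^Nu(t,\bx)$ (resp.\ $\ul\cA^Nu(t,\bx)$) and $\phi(t,\bx)=u(t,\bx)$. It is a viscosity solution if it is both.
\end{defn}

\subsection{Main results}

A sequence of functions $v^N:\ol\Lambda^N_0\to\R$ is \emph{locally uniformly bounded} if, for each $(t,\mu)\in\ol\bQ_0$, there are $\delta,M>0$ such that $|v^N(s,\bx)|\le M$ for all $N$ and $(s,\bx)$ with $|s-t|+\cW_2(\mu^N(\bx),\mu)\le\delta$. Its relaxed semi-limits are
\[
\ul v(t,\mu):=\liminf_{(s^N,\bx^N)\to(t,\mu)}v^N(s^N,\bx^N),\qquad\ol v(t,\mu):=\limsup_{(s^N,\bx^N)\to(t,\mu)}v^N(s^N,\bx^N).
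\]
The following is the main theorem of \cite{Talbi}.

\begin{thm}\label{thm:main}
Let $\{V^N\}_{N\ge1}$ be a locally uniformly bounded sequence of continuous viscosity solutions of \eqref{Npde}. Suppose that Assumption \ref{ass:comp} holds, that $\ul V$ and $\ol V$ are continuous, and that $\ul V(T,\cdot)=\ol V(T,\cdot)=g$. Then \eqref{pde} has a unique continuous viscosity solution $V$ with terminal value $g$, and for all $(t,\mu)\in\ol\bQ_0$,
\[
V^N(s^N,\bx^N)\longrightarrow V(t,\mu)\quad\mbox{whenever}\quad(s^N,\bx^N)\to(t,\mu).
\]
\end{thm}

As in \cite{Talbi}, it follows from the stability of semisolutions.

\begin{thm}\label{thm:stab}
Let $\{v^N\}_{N\ge1}$ be locally uniformly bounded.

\noindent{\rm(i)} If each $v^N$ is a LSC viscosity supersolution of \eqref{Npde}, then $\ul v$ is finite, LSC, and a viscosity supersolution of \eqref{pde}.

\noindent{\rm(ii)} If each $v^N$ is a USC viscosity subsolution of \eqref{Npde}, then $\ol v$ is finite, USC, and a viscosity subsolution of \eqref{pde}.
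\end{thm}

\begin{rem}
In \cite{Talbi}, the functions $V^N$ and $v^N$ are moreover continuous and symmetric in the particles, and the normalization $\phi(t,\bx)=u(t,\bx)$ is absent from Definition \ref{def:Nvisc}. Each of these differences only weakens our hypotheses, so the statements above contain the original ones.
\end{rem}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main} {\rm(given Theorem \ref{thm:stab})}]
Theorem \ref{thm:stab} and Assumption \ref{ass:comp} yield $\ol V\le\ul V$, while $\ul V\le\ol V$ by definition. The common value $V$ is thus the limit of $V^N$, and a continuous viscosity solution. Uniqueness is again Assumption \ref{ass:comp}.
\end{proof}

For Theorem \ref{thm:stab} we use the following penalty, which depends neither on the equation nor on its solutions. It is constructed in Section \ref{sec:pen}.

\begin{prop}\label{prop:pen}
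Let $(t^N,\bx^N)\to(t,\mu)\in\bQ_0$ and $\e>0$. There exist nonnegative functions $\Pi^N\in C^{1,2}(\ol\Lambda^N_0)$ such that:

\noindent{\rm(i)} $\Pi^N(t^N,\bx^N)=0$ and $\cL\Pi^N\le\e$;

\noindent{\rm(ii)} if $s^N\in[t^N,T]$ and $\sup_N\Pi^N(s^N,\by^N)<\infty$, then a subsequence of $(s^N,\by^N)$ converges to a point of $\cN_{T-t}(t,\mu)$.
\end{prop}

\begin{proof}[\bf Proof of Theorem \ref{thm:stab}]
Part (ii) is part (i) applied to $-v^N$, after replacing $F(t,\mu,y,Z,\Gamma)$ by $-F(t,\mu,-y,-Z,-\Gamma)$ and $F^N$ likewise. We prove (i). Every $\mu$ is a limit of empirical measures, so $\ul v$ is finite by local uniform boundedness. It is LSC because
\[
\ul v(t,\mu)=\sup_{n\ge1}\ \inf\big\{v^N(s,\bx):\ N\ge n,\ |s-t|+\cW_2(\mu^N(\bx),\mu)<1/n\big\},
\]
and the $n$-th infimum bounds $\ul v$ from below on the open ball of radius $1/n$ around $(t,\mu)$.

Fix $(t,\mu)\in\bQ_0$, $\f\in\ol\cA\ul v(t,\mu)$ and $\e>0$. With $a$ and $f$ as in Lemma \ref{lem:affine}, set
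\[
w(s,\nu):=(a-2\e)s+\la\nu,f\ra-\ul v(s,\nu),\qquad w^N(s,\bx):=(a-2\e)s+\la\mu^N(\bx),f\ra-v^N(s,\bx).
\]
Then $w$ is the upper semi-limit of $w^N$. For $\delta>0$ small and $(s,\nu)\in\cN_\delta(t,\mu)$, the choice of $\f$ and Lemma \ref{lem:affine} give
\[
\ul v(s,\nu)-\ul v(t,\mu)\ge\f(s,\nu)-\f(t,\mu)\ge(a-\e)(s-t)+\la\nu-\mu,f\ra,
\]
that is,
\begin{equation}\label{strict}
w(s,\nu)\le w(t,\mu)-\e(s-t)\quad\mbox{on }\cN_\delta(t,\mu).
\end{equation}

\noindent{\bf Step 1:} We find the contact points. Choose $(t^N,\bx^N)\to(t,\mu)$ with $w^N(t^N,\bx^N)\to w(t,\mu)$, and let $\Pi^N$ be given by Proposition \ref{prop:pen}. The set
\[
D^N:=\big\{(s,\bx):\ t^N\le s\le t+\delta,\ \cW_2(\mu^N(\bx),\mu)\le\delta\big\}
\]
is compact in $\R\times\R^{d\times N}$. Decreasing $\delta$ and discarding finitely many $N$, we may assume that $(t^N,\bx^N)\in D^N$ and that $w^N$ is bounded on $D^N$, uniformly in $N$. Let $(s^N,\by^N)$ maximize the USC function $w^N-\Pi^N$ over $D^N$. Then
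\begin{equation}\label{max}
w^N(t^N,\bx^N)+\Pi^N(s^N,\by^N)\le w^N(s^N,\by^N).
\end{equation}
In particular $\Pi^N(s^N,\by^N)$ is bounded. By Proposition \ref{prop:pen}\,(ii), a subsequence of $(s^N,\by^N)$ converges to some $(s,\nu)$, which lies in $\cN_\delta(t,\mu)$ since $s\le t+\delta$. From \eqref{max}, $\Pi^N\ge0$ and \eqref{strict}, we get
\[
w(t,\mu)\le\liminf_Nw^N(s^N,\by^N)\le\limsup_Nw^N(s^N,\by^N)\le w(s,\nu)\le w(t,\mu)-\e(s-t).
\]
Therefore $s=t$, hence $\nu\in\cR_0(\mu)=\{\mu\}$, and all these inequalities are equalities. Thus
\begin{equation}\label{conv}
(s^N,\by^N)\to(t,\mu)\qquad\mbox{and}\qquad v^N(s^N,\by^N)\to\ul v(t,\mu).
\end{equation}

\noindent{\bf Step 2:} We remove the penalty. By \eqref{conv}, for $N$ large we have $s^N<t+\delta$ and $\cW_2(\mu^N(\by^N),\mu)\le\delta/2$. Define
\[
H:=\inf\big\{s\ge s^N:\ \|\bX_s-\bX_{s^N}\|_2\ge\delta/2\big\}\wedge(t+\delta)\ >\ s^N .
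\]
Let $\Pb\in\cP^N_L(s^N,\by^N)$, $\theta\in\cT^N_{s^N,T}$ and $\tau:=\theta\wedge H$. Under $\Pb$, the process $(s,\bX_s)$ stays in the compact set $D^N$ for $s\in[s^N,H]$. The maximality of $(s^N,\by^N)$, and then It\^o's formula with $\cL\Pi^N\le\e$, yield
\[
\E^\Pb\big[w^N(\tau,\bX_\tau)\big]-w^N(s^N,\by^N)\le\E^\Pb\big[\Pi^N(\tau,\bX_\tau)\big]-\Pi^N(s^N,\by^N)\le\e\,\E^\Pb[\tau-s^N],
\]
with equality for $\theta=s^N$. This is \eqref{tangent} for $u=v^N$, at the point $(s^N,\by^N)$, with the test function
\[
\phi^N(s,\bx):=(a-3\e)s+\frac1N\sum_{i=1}^Nf(x_i)+c^N ,
\]
where the constant $c^N$ is chosen so that $\phi^N=v^N$ at that point. As $v^N$ is a supersolution,
\[
-a+3\e-F^N\Big(s^N,\by^N,v^N(s^N,\by^N),\tfrac1N\big(\pa_xf(y^N_i)\big)_{i\le N},\tfrac1N{\rm Diag}\big(\pa^2_{xx}f(y^N_i)\big)_{i\le N}\Big)\ge0 .
\]
We let $N\to\infty$, using \eqref{conv} and \eqref{consistency}, and then $\e\to0$. This gives $-a-F(t,\mu,\ul v(t,\mu),\pa_xf,\pa^2_{xx}f)\ge0$, which is the supersolution inequality.
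\end{proof}

\section{A penalization result}\label{sec:pen}

To prove Proposition \ref{prop:pen}, we first describe the reachable laws by linear inequalities. This involves one particle only. We call \emph{barrier} a function $u\in C^{1,2}_b([0,T]\times\R^d)$ such that $\cL u\le0$.

\begin{lem}\label{lem:barrier}
Let $(t,\mu)\in\bQ_0$ and $(r,\nu)\in\ol\bQ_t$ with $\nu\notin\cR_{r-t}(\mu)$. Then some barrier $u$ satisfies $\la\nu,u(r,\cdot)\ra>\la\mu,u(t,\cdot)\ra$.
\end{lem}

\begin{proof}
{\bf Step 1:} We separate $\nu$ from $\cR_{r-t}(\mu)$. By \eqref{compact} and the Hahn--Banach theorem, applied to finite signed measures in duality with bounded Lipschitz functions, there is a bounded Lipschitz function $\ell$ such that
\[
\la\nu,\ell\ra>S_{r-t}(\mu),\qquad\mbox{where}\quad S_h(m):=\sup_{m'\in\cR_h(m)}\la m',\ell\ra .
\]
We may take $\ell$ nonnegative and $1$-Lipschitz. On $\R\times\R^d$, define
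\[
U(s,x):=S_{r-s}(\delta_x)\ \mbox{ for }s\le r,\qquad U(s,x):=0\ \mbox{ for }s>r.
\]
For $s\le r$, $U(s,x)$ is the supremum of $\E[\ell(x+Y_{r-s})]$ over the admissible $Y$ starting from $0$. Hence $U$ is bounded, $1$-Lipschitz in $x$, and uniformly continuous on $(-\infty,r]\times\R^d$ by \eqref{incr}. Moreover $U(r,\cdot)=\ell$.

\smallskip
\noindent{\bf Step 2:} We show that, for $s\le r$, $h\ge0$ and $Y$ admissible with $Y_0\sim m$,
\begin{equation}\label{dpp}
\E[U(s+h,Y_h)]\le S_{r-s}(m).
\end{equation}
If $s+h>r$, the left-hand side vanishes. Otherwise, fix $\eta>0$ and partition $\R^d$ into countably many Borel sets $B_j\ni z_j$ of diameter at most $\eta$. Let $Y^j$ be admissible, starting from $0$, and $\eta$-optimal for $U(s+h,z_j)$. We realize $Y$ and the $Y^j$ independently on a product space. The process $\tilde Y$ which follows $Y$ up to time $h$, and then equals $Y_h+Y^j_{\cdot-h}$ on $\{Y_h\in B_j\}$, is admissible. Since $\ell$ and $U(s+h,\cdot)$ are $1$-Lipschitz,
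\[
S_{r-s}(m)\ge\E[\ell(\tilde Y_{r-s})]\ge\E[U(s+h,Y_h)]-3\eta,
\]
and \eqref{dpp} follows. Taking $(s,h,m)=(t,0,\mu)$, we obtain
\begin{equation}\label{sep}
\la\mu,U(t,\cdot)\ra\le S_{r-t}(\mu)<\la\nu,U(r,\cdot)\ra .
\end{equation}
Taking $m=\delta_x$ and constant coefficients with $|b|,|\sigma|\le L$, we obtain
\begin{equation}\label{super}
\E[U(s+h,x+bh+\sigma W_h)]\le U(s,x).
\end{equation}
The last inequality also holds for $s>r$, where both sides vanish.

\smallskip
\noindent{\bf Step 3:} We mollify. Let $u:=U*\rho$, where $\rho$ is a smooth probability density supported in $(0,\eta)\times\{|x|<\eta\}$. Then $u$ is smooth with bounded derivatives, and it inherits \eqref{super} by Fubini's theorem. Applying It\^o's formula, dividing by $h$ and letting $h\downarrow0$, we get $\cL^{b,\sigma}u\le0$. So $u$ is a barrier. Finally, $u(s,\cdot)$ only involves values of $U$ at times before $s$, so that $u\to U$ uniformly on $(-\infty,r]\times\R^d$ as $\eta\to0$. For $\eta$ small, the strict inequality \eqref{sep} therefore holds for $u$.
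\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:pen}]
As $u$ ranges over the barriers, the open sets $\{(s,\nu)\in\ol\bQ_t:\la\nu,u(s,\cdot)\ra>\la\mu,u(t,\cdot)\ra\}$ cover $\ol\bQ_t\setminus\cN_{T-t}(t,\mu)$, by Lemma \ref{lem:barrier}. Since $\ol\bQ_t$ is a separable metric space, countably many of them suffice. We thus have barriers $\{u_k\}_{k\ge1}$ such that, for $(s,\nu)\in\ol\bQ_t$,
\begin{equation}\label{char}
\la\nu,u_k(s,\cdot)\ra\le\la\mu,u_k(t,\cdot)\ra\ \mbox{ for all }k\quad\Longrightarrow\quad(s,\nu)\in\cN_{T-t}(t,\mu).
\end{equation}
After multiplication by a positive constant, $u_k$, $\pa_tu_k$, $\pa_xu_k$ and $\pa^2_{xx}u_k$ are bounded by $1$. For a constant $c>0$ to be chosen, define
\[
Z^N_k(s,\bx):=\frac1N\sum_{i=1}^N\big(u_k(s,x_i)-u_k(t^N,x^N_i)\big),\qquad
\Pi^N(s,\bx):=c\Big(e^{-s}\|\bx-\bx^N\|_4^4+N\sum_{k\ge1}2^{-k}\big(Z^N_k(s,\bx)\big)_+^3\Big).
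\]
The series converges uniformly together with the relevant derivatives. Hence $\Pi^N$ is $C^{1,2}$, and it is nonnegative and vanishes at $(t^N,\bx^N)$.

\smallskip
\noindent(i) With $z_i:=x_i-x^N_i$, we have
\[
\cL\big(e^{-s}\|\bx-\bx^N\|_4^4\big)\le\frac{e^{-s}}N\sum_{i=1}^N\big(-|z_i|^4+4L|z_i|^3+6L^2|z_i|^2\big)\le C_L
\]
for a constant $C_L>0$ depending only on $L$. Next, $Z:=Z^N_k$ satisfies $\cL Z\le0$, $|Z|\le2$ and $|\pa_{x_i}Z|\le1/N$. Therefore
\[
\cL^{\bb,\bsi}(Z_+^3)=3Z_+^2\,\cL^{\bb,\bsi}Z+3Z_+\sum_{i=1}^N|\sigma_i^\top\pa_{x_i}Z|^2\le\frac{6L^2}N .
\]
It remains to take $c:=\e/(C_L+6L^2)$.

\smallskip
\noindent(ii) If $\Pi^N(s^N,\by^N)$ is bounded, so is $\|\by^N-\bx^N\|_4$. Since $|y|\le2\max(|x|,|y-x|)$, we have for all $R>0$
\[
\int_{|y|>2R}|y|^2\,\mu^N(\by^N)(dy)\le4\int_{|x|>R}|x|^2\,\mu^N(\bx^N)(dx)+\frac4{R^2}\|\by^N-\bx^N\|_4^4 .
\]
The right-hand side tends to $0$ as $R\to\infty$, uniformly in $N$, because $\mu^N(\bx^N)$ converges in $\cW_2$. The measures $\mu^N(\by^N)$ thus have uniformly integrable second moments, and are relatively compact for $\cW_2$ (see Villani \cite[Theorem 7.12]{Villani}). Along a subsequence, $(s^N,\by^N)\to(s,\nu)\in\ol\bQ_t$. For each $k$, the sequence $N(Z^N_k(s^N,\by^N))_+^3$ is bounded, whence
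\[
\la\nu,u_k(s,\cdot)\ra-\la\mu,u_k(t,\cdot)\ra=\lim_NZ^N_k(s^N,\by^N)\le0 .
\]
By \eqref{char}, $(s,\nu)\in\cN_{T-t}(t,\mu)$.
\end{proof}

\end{document}
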